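\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\tikzset{play/.style={circle,draw,minimum size=0.7cm,inner sep=1pt}}
\tikzset{term/.style={rectangle,draw,minimum size=0.55cm}}
\tikzset{every node/.style={font=\small}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NE}{\textup{NE}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\Exp}{E}

\title{A Short Undecidability Proof for Nash Equilibria\\
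in Limit-Average Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Ummels and Wojtczak: whether a game
has a Nash equilibrium in randomised strategies that meets a payoff constraint
is undecidable, and not even recursively enumerable, already for turn-based
games without chance moves whose rewards lie on terminal states. We represent
the counters of a two-counter machine linearly, by the unconditional
probabilities of three ways to end the game. Each instruction then becomes a
linear map, all instructions are handled by the same gadget, and no coin tosses
have to be simulated. Moreover, the number of players drops from 14 to~9. The
same bound follows for the unconstrained existence problem in concurrent games.
\end{abstract}

\section{Introduction}

Games on finite graphs describe systems whose components interact for an
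unbounded time, each in pursuit of its own goal. When these goals are
quantitative, it is natural to attach rewards to states and to let every player
maximise her long-run average reward. Among the simplest games of this kind are
the \emph{turn-based terminal-reward} games: the players move a token through a
graph, one at a time, and are paid only if the token arrives at a sink.

The stable behaviours of such a system are its Nash equilibria~\cite{Nash50}.
A game can have many of them, with very different payoffs, so one would like to
know whether there is one whose payoff lies within given bounds. This decision
problem is called~\NE. Ummels and Wojtczak~\cite{UW11a} showed that, if players
may randomise, \NE{} is not recursively enumerable, even for turn-based
terminal-reward games with 14 players. They concluded that the same is true of
the plain existence problem for concurrent games.

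We give a short proof of both statements, with fewer players. More precisely,
we show that neither of the following problems is recursively enumerable:
\begin{enumerate}
\item Given a turn-based 9-player terminal-reward game, does it have a Nash
equilibrium in which player~$0$ receives payoff at least~$0$?
\item Given a concurrent 9-player terminal-reward game, does it have a Nash
equilibrium?
\end{enumerate}
The only result we use without proof is Minsky's theorem on two-counter
machines.

The idea is to let the \emph{unconditional} probabilities of three exits in the
$n$th round of the game be $2^{-n-2}\cdot(c_1,c_2,1)$, where $c_1$ and~$c_2$
are the counter values after $n$ steps of a machine. Expected payoffs are
linear in these probabilities, and machine instructions are linear in
$(c_1,c_2,1)$. A step of the machine is therefore carried out by requiring that
the payments of two consecutive rounds cancel. That the step is legal needs no
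separate check, because probabilities are nonnegative.

\subsubsection*{Related work}

Ummels and Wojtczak first proved undecidability for games with chance
moves~\cite{UW09,UW11b}. For pure equilibria of such games, Das et
al.~\cite{DKMTW15} brought the number of players down to five. Bouyer, Markey
and Stan~\cite{BMS14} need only three players, and they too keep the counters
in expected payoffs, but their games are concurrent and their strategies do not
observe actions. None of these results covers turn-based games without chance.
For those, we know of no proof other than the one in~\cite{UW11a}; see
\cite{HS20,Brice26,BHT26} for later accounts of the area.

That proof stores a counter value~$c$ as a conditional probability~$2^{-c}$,
using a separate gadget for each counter and four variants of this gadget. Four
further players force player~$0$ to toss fair coins, and the counter updates
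are extracted from a recurrence by a boundedness argument. Randomisation at
zero tests is excluded by an additional player, a normal form for the machine
and estimates of that player's payoff. Our encoding makes these parts
unnecessary: the updates are two linear equations
(Lemma~\ref{lem:transfer}), and randomisation at zero tests is excluded because
$2c-1$ is never~$0$ for an integer~$c$ (Lemma~\ref{lem:step}).

We do keep the outline of \cite{UW09,UW11a}. From there come the use of
two-counter machines, the threats to quit by which players with opposed
interests enforce equations, the threshold for player~$0$ that keeps these
threats from being carried out, and the alternation between even and odd steps.
The idea of denying indifference to the player who resolves a test and the
passage to concurrent games are also taken from~\cite{UW11a}. Three other
ingredients are familiar from elsewhere. Unconditional probabilities linearise
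payoffs in the sequence form of a game~\cite{vS96}; shrinking the encoding at
each step is how counter machines are simulated by hybrid automata in bounded
time~\cite{BDGORW11}; and negative matrix entries implement zero tests in
affine counter systems~\cite{BR21}.

\section{Concurrent Games}

We use the model of~\cite{UW11a}. A \emph{concurrent game}~$\calG$ has a finite
set~$\Pi$ of players and a finite set of states. At each state, every player
picks one of finitely many actions available to her, and the state and the
actions together determine the next state. There are no chance moves.
Player~$i$ has a rational reward $r_i(s)$ at each state~$s$, and her
\emph{payoff} from a play with state sequence $s_0s_1\ldots$ is
$\liminf_{n\to\infty}\frac1n\sum_{k<n}r_i(s_k)$.

A state is \emph{terminal} if it cannot be left. In a \emph{terminal-reward
game}, all other states have reward~$0$ for everybody. The payoff is then the
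reward of the terminal state in which the play ends, or~$0$ if it never ends.
A player \emph{controls} a state if nobody else has a choice there, and a game
is \emph{turn-based} if every state is controlled by some player. At such a
state we identify actions with successor states.

\subsubsection*{Strategies and strategy profiles}

Fix an initial state~$s_0$. A \emph{history} is a finite prefix of a play
from~$s_0$, including the actions taken, that ends in a state. A
\emph{strategy} of a player maps each history to a probability distribution on
her available actions, and a \emph{strategy profile}~$\vec\sigma$ consists of
one strategy for each player. The players randomise independently, so
$\vec\sigma$ induces a probability measure on plays. When $\vec\sigma$ is clear
from the context, we write $\Exp$ for the expectation and $\Pr(h)$ for the
probability that the play has the history~$h$ as a prefix. Moreover, $v_i(h)$
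denotes the expected payoff of player~$i$ if the play is continued from~$h$
according to~$\vec\sigma$. This number is defined even if $\Pr(h)=0$.

\section{Nash Equilibria}

A strategy profile is a \emph{Nash equilibrium} of $(\calG,s_0)$ if no player
can raise her expected payoff by changing only her own strategy. An instance of
\NE{} consists of $\calG$, $s_0$ and vectors
$\vec x,\vec y\in(\bbQ\cup\{\pm\infty\})^\Pi$. It is positive if some Nash
equilibrium gives each player~$i$ an expected payoff between $x_i$ and~$y_i$.
We record the standard properties of equilibria that we need.

\begin{lemma}\label{lem:nash}
Let $\vec\sigma$ be a Nash equilibrium, and let $h$ be a history with
$\Pr(h)>0$ that ends in the state~$s$. Then the continuation of~$\vec\sigma$
after~$h$ is a Nash equilibrium of $(\calG,s)$. If player~$i$ controls~$s$,
then $v_i(hs')\leq v_i(h)$ for every successor~$s'$, with equality if
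$\Pr(hs')>0$.
\end{lemma}

\begin{proof}
A deviation that starts at~$h$ changes the deviator's expected payoff by
$\Pr(h)$ times the change in her payoff from~$h$. This proves the first claim
and, applied to the deviation that moves to~$s'$ at~$h$, the inequality.
Equality holds because $v_i(h)$ is the average of the numbers $v_i(hs')$,
weighted by the probabilities of the moves.
\end{proof}

The following well-known game~\cite{AHK07}, which also serves as an example
in~\cite{UW11a}, is used only in Corollary~\ref{cor:concurrent}.

\begin{example}\label{ex:hide}
In the terminal-reward game~$\calH$, two players simultaneously choose $a$
or~$b$. After $(a,a)$ they choose again. After $(b,b)$ the game ends with
rewards $(-1,1)$, and otherwise it ends with rewards $(1,-1)$. If the first
player chooses~$b$ with probability~$\epsilon>0$ each time, then the game ends
almost surely, and it ends by $(b,b)$ with probability at most~$\epsilon$. So a
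Nash equilibrium would have payoff $(1,-1)$. But the second player can obtain
more than~$-1$ against any strategy: she plays~$a$ until the first step, if
there is one, at which her opponent plays~$b$ with positive probability, and
then she plays~$b$. Hence $\calH$ has no Nash equilibrium.
\end{example}

\section{Randomised Strategies}

A \emph{deterministic two-counter machine}~$\calM$ has finitely many states, an
initial state~$q_0$, and transitions $d=(q,\gamma,q')$, where $\gamma$ is one
of the instructions $\inc(j)$, $\dec(j)$ and $\zero(j)$ for $j\in\{1,2\}$. Each
state~$q$ has either no outgoing transition ($q$~is \emph{halting}), or a
single one labelled $\inc(j)$, or exactly two, labelled $\zero(j)$ and
$\dec(j)$. In the last two cases, we say that $q$ \emph{acts on} counter~$j$.

We write a configuration as $(q,c)$ with $c=(c_1,c_2,1)\in\bbN^3$. For a
transition~$d$, let $A_d\colon\bbR^3\to\bbR^3$ be the linear map that replaces
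the coordinate~$z_j$ of a vector~$z$ by
\[
z_j+z_3\ \text{ for }\inc(j),\qquad
z_j-z_3\ \text{ for }\dec(j),\qquad
-z_j\ \text{ for }\zero(j),
\]
and keeps the other two coordinates. With vectors compared componentwise, the
usual semantics of~$\calM$ takes a uniform shape:
\begin{quote}
The transition $d=(q,\gamma,q')$ is enabled in $(q,c)$ if and only if
$A_dc\geq0$, in which case the successor configuration is $(q',A_dc)$.
\end{quote}
The \emph{computation} of~$\calM$ is the maximal sequence of successive
configurations that starts in $(q_0,(0,0,1))$. By Minsky's
theorem~\cite{Minsky67}, the set of machines whose computation is infinite is
not recursively enumerable.

\subsubsection*{The game}

From~$\calM$ we build a turn-based terminal-reward game~$\calG$. It is played
by player~$0$ and by two \emph{teams} $t\in\{0,1\}$, where team~$t$ consists of
the players $(t,1),\dots,(t,4)$. We say that a terminal state \emph{pays the
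vector $z\in\bbR^3$ to team~$t$} if it gives each player $(t,i)$ the reward
$\ell_i(z)$, where
\[
\ell_1(z)=2z_1-z_3,\qquad \ell_2(z)=2z_2-z_3,\qquad
\ell_3(z)=-z_1-z_2,\qquad \ell_4(z)=z_3.
\]
Since $\ell_1+\ell_2+2\ell_3+2\ell_4=0$, and since the four forms vanish
together only at~$0$, a team unanimously accepts no change in its payment:
\begin{equation}\label{eq:rigid}
\text{if $\ell_i(z')\geq\ell_i(z)$ for $i=1,\dots,4$, then $z'=z$.}
\end{equation}

A \emph{checkpoint} $K(t,z)$ is a path of four states, controlled by
$(t,1),\dots,(t,4)$ in this order. Each of these players can either move on or
\emph{quit} to a terminal state that pays~$z$ to team~$t$ and gives the other
five players reward~$-1$.

Let $e_1,e_2,e_3$ be the unit vectors of~$\bbR^3$. The game~$\calG$ consists of
the following parts, for both values of~$t$; see Figure~\ref{fig:game}.
\begin{itemize}
\item For each state~$q$ of~$\calM$, there is a state~$s_q^t$. If $q$ is
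halting, then $s_q^t$ is terminal, with reward~$-1$ for everybody. If $q$ acts
on counter~$j$, then $s_q^t$ is controlled by player $(t,j)$.
\item For each transition $d=(q,\gamma,q')$, a path leads from~$s_q^t$ through
a fresh copy of $K(1-t,0)$ to a state~$u_d^t$ of player~$0$, and from there
to~$s_{q'}^{1-t}$. At~$u_d^t$, player~$0$ may instead move to one of three
terminal states, called \emph{exits}. The $k$th exit gives her reward~$0$, pays
$e_k$ to team~$t$, and pays $-\frac12A_de_k$ to team~$1-t$.
\item The initial state~$s_0$ is the first state of a checkpoint
$K(0,\frac14e_3)$, which leads to~$s_{q_0}^0$.
\end{itemize}
Each vector $A_de_k$ is one of $\pm e_j$, $e_3$ and $e_3\pm e_j$ with
$j\in\{1,2\}$. Hence, the rewards come from a finite set that does not depend
on~$\calM$, and none of them is below~$-1$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.3cm,->,>=stealth]
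\begin{scope}
\foreach \i in {1,2,3,4}
  \node[play,label={above:$(t,\i)$}] (k\i) at (\i,0) {};
\node[term,label={right:{\ team $t$: $z$,\quad all others: $-1$}}]
  (quit) at (2.5,-1.1) {};
\draw (0.3,0) -- (k1);
\draw (k1) -- (k2); \draw (k2) -- (k3); \draw (k3) -- (k4);
\draw (k4) -- (4.7,0);
\foreach \i in {1,2,3,4} \draw (k\i) -- (quit);
\end{scope}
\begin{scope}[yshift=-3.4cm]
\node[play,label={above:$(t,j)$}] (s) at (0,0) {$s_q^t$};
\node[draw,rounded corners,minimum height=0.7cm] (K) at (1.4,0) {$K(1-t,0)$};
\node[play,label={above:$0$}] (u) at (2.9,0) {$u_d^t$};
\node[play] (s2) at (4.3,0) {$s_{q'}^{1-t}$};
\node[term] (x1) at (2.4,-1.1) {$1$};
\node[term] (x2) at (2.9,-1.1) {$2$};
\node[term] (x3) at (3.4,-1.1) {$3$};
\node[anchor=west,align=left] at (3.7,-1.1)
  {team $t$: $e_k$\\ team $1-t$: $-\frac12A_de_k$};
\node[anchor=east] at (2.15,-1.1) {exit $k$:};
\draw (s) -- (K); \draw (K) -- (u); \draw (u) -- (s2);
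\draw (u) -- (x1); \draw (u) -- (x2); \draw (u) -- (x3);
\end{scope}
\end{tikzpicture}
\caption{\label{fig:game}The checkpoint $K(t,z)$ (top) and the path for a
transition~$d$ from~$q$ to~$q'$ (bottom). Squares are terminal states, and the
label above a circle names its controller.}
\end{figure}

We call a strategy profile \emph{good} if player~$0$ has expected payoff at
least~$0$. Equivalently, with probability~$1$ nobody quits and no halting state
is reached. For a play that ends in an exit, let $Z^t$ be the vector that this
exit pays to team~$t$, and let $Z^t=0$ for all other plays. Given a good
profile and a history~$h$, we set
\[
w^t(h)=\Exp\bigl(Z^t\cdot\mathbf 1_h\bigr)\in\bbR^3,
\]
where $\mathbf 1_h$ indicates that the play has the prefix~$h$. Note that we do
not divide by $\Pr(h)$. Thus $w^t(h)$ is the sum of $w^t(hs')$ over all
successors~$s'$, it vanishes if $\Pr(h)=0$, and
\begin{equation}\label{eq:payoff}
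\Pr(h)\cdot v_{(t,i)}(h)=\ell_i\bigl(w^t(h)\bigr).
\end{equation}

\subsubsection*{From equilibria to computations}

For the next three lemmas, fix a good Nash equilibrium of $(\calG,s_0)$.

\begin{lemma}\label{lem:checkpoint}
If $h$ ends in the first state of a checkpoint $K(t,z)$, then
$w^t(h)=\Pr(h)\cdot z$.
\end{lemma}

\begin{proof}
We may assume that $\Pr(h)>0$; let $z'=w^t(h)/\Pr(h)$. Since nobody quits,
player $(t,i)$ expects $\ell_i(z')$ at each of the four states of the
checkpoint, by~\eqref{eq:payoff}. Quitting would give her $\ell_i(z)$. So
$\ell_i(z')\geq\ell_i(z)$ for all~$i$ by Lemma~\ref{lem:nash}, and $z'=z$
by~\eqref{eq:rigid}.
\end{proof}

Given a history~$h$ that ends in~$s_q^t$ and a transition $d=(q,\gamma,q')$,
let $h_d$ be the history that extends~$h$ by one move along the path for~$d$,
and let $h_d'$ be the one that follows this path up to~$s_{q'}^{1-t}$.

\begin{lemma}\label{lem:transfer}
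For all such $h$ and~$d$,
\[
w^t(h_d)\geq0\qquad\text{and}\qquad
w^{1-t}(h_d')=\tfrac12A_d\,w^t(h_d)\geq0.
\]
\end{lemma}

\begin{proof}
For every history~$h$ that ends in a state~$s_q^t$, each of $w^0(h)$ and
$w^1(h)$ is the sum of the corresponding vectors for the histories~$h_d$. (If
$q$ is halting, the sum is empty and $\Pr(h)=0$.) By
Lemma~\ref{lem:checkpoint}, we have $w^{1-t}(h_d)=0$, and therefore
$w^{1-t}(h)=0$. Applied to~$h_d'$, where the teams have swapped roles, this
gives $w^t(h_d')=0$.

Let $m=(m_1,m_2,m_3)\geq0$, where $m_k$ is the probability that the play has
the prefix~$h_d$ and ends in the $k$th exit at its next visit to~$u_d^t$.
Almost every other play with the prefix~$h_d$ has the prefix~$h_d'$. Hence,
\[
w^t(h_d)=m+w^t(h_d')=m
\qquad\text{and}\qquad
0=w^{1-t}(h_d)=-\tfrac12A_d\,m+w^{1-t}(h_d').
\]
This proves the first inequality and the equation. Summing over~$d$, we see
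that $w^t(h)\geq0$ for every history~$h$ that ends in a state~$s_q^t$. Applied
to~$h_d'$, this is the second inequality.
\end{proof}

We say that a history~$h$ \emph{represents} the configuration $(q,c)$ if, for
some~$t$, it ends in~$s_q^t$ and $w^t(h)=\lambda c$ with $\lambda>0$.

\begin{lemma}\label{lem:step}
If a configuration is represented by a history, then it has a successor
configuration, which is also represented by a history.
\end{lemma}

\begin{proof}
Let $h$ end in~$s_q^t$ with $w^t(h)=\lambda c$. Since $\lambda c\neq0$, we have
$\Pr(h)>0$, so $q$ is not halting. We claim that only one transition is chosen
with positive probability at~$h$. Otherwise $q$ has a $\zero(j)$-transition~$d$
and a $\dec(j)$-transition~$f$, and both are chosen. Let $x=w^t(h_d)$ and
$y=w^t(h_f)$. By Lemma~\ref{lem:transfer}, the vectors $x$, $A_dx$, $y$
and~$A_fy$ are nonnegative. So $x_j=0\leq x_3$ and $y_j\geq y_3\geq0$, which
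implies $\ell_j(x)\leq0\leq\ell_j(y)$. By~\eqref{eq:payoff},
\[
v_{(t,j)}(h_d)\leq0\leq v_{(t,j)}(h_f).
\]
Player $(t,j)$ controls~$s_q^t$, so both of these payoffs equal $v_{(t,j)}(h)$
by Lemma~\ref{lem:nash}. Hence $v_{(t,j)}(h)=0$. But
$\Pr(h)\cdot v_{(t,j)}(h)=\ell_j(\lambda c)=\lambda(2c_j-1)\neq0$, a
contradiction.

So one transition $d=(q,\gamma,q')$ is chosen with probability~$1$, and
$w^t(h_d)=\lambda c$. Now Lemma~\ref{lem:transfer} gives
$w^{1-t}(h_d')=\frac\lambda2A_dc\geq0$. Thus $d$ is enabled in $(q,c)$, and
$h_d'$ represents the successor $(q',A_dc)$.
\end{proof}

\subsubsection*{From computations to equilibria}

\begin{lemma}\label{lem:complete}
If the computation of~$\calM$ is infinite, then $(\calG,s_0)$ has a good Nash
equilibrium.
\end{lemma}

\begin{proof}
Let $(q_0,c^0),(q_1,c^1),\dots$ be the computation, with transitions
$d_0,d_1,\dots$, and set $m^n=2^{-n-2}c^n$, so that
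$m^{n+1}=\frac12A_{d_n}m^n$. Write $|m|$ for the sum of the coordinates of~$m$.
Since $|c^n|\leq n+1$, we have
$\sum_n|m^n|\leq\sum_n(n+1)2^{-n-2}=1$. Therefore
$p_n=1-\sum_{k<n}|m^k|$ satisfies $p_n>|m^n|$.

Let $\pi$ be the infinite play that passes the initial checkpoint and then
follows the paths for $d_0,d_1,\dots$; we call the part for~$d_n$
\emph{round~$n$}. Define a profile as follows. On prefixes of~$\pi$, all team
members follow~$\pi$. In round~$n$, player~$0$ takes the $k$th exit with
probability $m^n_k/p_n$ and follows~$\pi$ with the remaining probability. On
all other histories, team members quit whenever they can, and the remaining
choices are arbitrary. By induction, round~$n$ is reached with
probability~$p_n$, and the play ends in its $k$th exit with
probability~$m^n_k$. Player~$0$ receives payoff~$0$, the most she can get. In
particular, the profile is good.

For $t=n\bmod2$, the exits of round~$n$ contribute $m^n$ to $\Exp(Z^t)$ and
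$-m^{n+1}$ to $\Exp(Z^{1-t})$. So at the checkpoint of round~$n$, the
vector~$w^{1-t}$ is given by the absolutely convergent series
\[
-m^{n+1}+m^{n+1}-m^{n+3}+m^{n+3}-\dots=0.
\]
At the initial checkpoint, $w^0$ equals
$m^0-m^2+m^2-m^4+m^4-\dots=\frac14e_3$. By~\eqref{eq:payoff}, a player who
quits at a checkpoint on~$\pi$ thus receives exactly what she expects from
moving on. The only other way for a team member to leave~$\pi$ is to choose the
wrong transition at a state~$s_q^t$. Then player $(1-t,1)$ quits at once, and
the deviator receives~$-1$, the least possible payoff.

Against this profile, any strategy of a team member amounts to a random choice,
independent of player~$0$'s, of whether, where and how to leave~$\pi$. We have
just seen that no such choice increases her expected payoff. So the profile is
a Nash equilibrium.
\end{proof}

\begin{theorem}\label{thm:main}
\NE{} is not recursively enumerable. This holds even for turn-based
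terminal-reward games with 9 players, with rewards from a fixed finite set, and
with the single constraint that player~$0$ receives payoff at least~$0$.
\end{theorem}

\begin{proof}
The game $(\calG,s_0)$ is computable from~$\calM$. By Minsky's theorem, it
suffices to show that the computation of~$\calM$ is infinite if and only if
$(\calG,s_0)$ has a good Nash equilibrium.

($\Rightarrow$) This is Lemma~\ref{lem:complete}.

($\Leftarrow$) In a good Nash equilibrium, the history~$h$ that passes the
initial checkpoint and ends in~$s_{q_0}^0$ has probability~$1$. By
Lemma~\ref{lem:checkpoint}, $w^0(h)=w^0(s_0)=\frac14e_3$, so $h$ represents the
initial configuration. By Lemma~\ref{lem:step} and induction, every
configuration of the computation has a successor.
\end{proof}

If simultaneous moves are allowed, the constraint can be dropped.

\begin{corollary}\label{cor:concurrent}
The set of concurrent 9-player terminal-reward games $(\calG',s_0')$ that have
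a Nash equilibrium is not recursively enumerable.
\end{corollary}

\begin{proof}
Let $\calG'$ start in a new state~$s_0'$, at which player~$0$ chooses between
$(\calG,s_0)$ and the game~$\calH$ of Example~\ref{ex:hide}. The latter is
played by $(0,1)$ and $(0,2)$, and all other players have reward~$0$ in it. A
good Nash equilibrium of $(\calG,s_0)$ becomes a Nash equilibrium of
$(\calG',s_0')$ if player~$0$ chooses~$\calG$. Conversely, by
Lemma~\ref{lem:nash}, a Nash equilibrium of $(\calG',s_0')$ enters~$\calH$ with
probability~$0$ and continues as a Nash equilibrium of $(\calG,s_0)$. This
equilibrium is good, since player~$0$ could secure~$0$ by choosing~$\calH$.
\end{proof}

Adding players who have no choices and no rewards extends
Theorem~\ref{thm:main} and Corollary~\ref{cor:concurrent} to any larger number
of players. For 14 players, we obtain the statements of~\cite{UW11a}.

\section{Conclusion}

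We have shown that the undecidability of \NE{} for games without chance can be
proved without simulating chance. Once strategies are described by
unconditional probabilities, threats to quit impose linear equations, and the
nonnegativity of probabilities supplies the tests. One nonlinear fact completes
the reduction: a player randomises only between moves that are equally good for
her. Our construction uses one player to end the game and two teams of four,
each of which fixes a vector in~$\bbR^3$. We do not know the least number of
players for which \NE{} is undecidable on turn-based terminal-reward games.

\end{document}
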